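\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sh}{\operatorname{Sh}}

\title{On convergence groups with an invariant disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

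\begin{document}
\maketitle

\begin{abstract}
We study finitely generated torsion-free convergence groups of the $2$-sphere that have no parabolic elements and preserve a disk of their ordinary set. Geometrical finiteness is not assumed. A non-elementary such group has a Cantor limit set, or is conjugate to a Fuchsian group, or has an ending lamination and is semiconjugate to a totally degenerate Kleinian group. We deduce topological versions of the Ahlfors finiteness theorem for function groups and of the local connectivity of limit sets.
\end{abstract}

\section{Introduction}

The convergence groups of Gehring and Martin \cite{GM} retain only the north--south dynamics of Kleinian groups. Martin and Skora \cite{MS} conjectured that on $S^2$ this loses very little: every convergence group $G$ should be \emph{covered} by a Kleinian group. This means that there are a Kleinian group $K$, an isomorphism $\rho:K\to G$ and a map $\phi:\Chat\to S^2$ of degree one with
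$$\phi\circ k=\rho(k)\circ\phi\qquad\text{for all }k\in K.$$

Most work on the conjecture concerns geometrically finite actions. Ha\"issinsky, Paoluzzi and Walsh \cite{HPW} described those whose limit set is a topological Schottky set with one or two components in its incidence graph. Hruska and Walsh \cite{HW} treated limit sets containing no Sierpi\'nski carpet. Cannon's conjecture has recently been proved \cite{OAI}, and together with \cite{GMS,HW} this settles the torsion-free geometrically finite case. The closest earlier results of a different kind are those of Martin and Skora on totally disconnected limit sets \cite{MS}, and of Martin and Tukia on groups with two invariant components \cite{MT92}.

Here we turn to geometrically infinite actions. The basic Kleinian examples are the totally degenerate groups: surface groups whose ordinary set is a single disk. They are understood through the theorems of Ahlfors \cite{Ahl}, Maskit \cite{Mas70}, Thurston \cite{Thu}, Bonahon \cite{Bon} and Mj \cite{Mj1,Mj2}. The proofs rely on quasiconformal deformations, on area bounds for pleated surfaces and on the Margulis lemma, none of which is available for a group of homeomorphisms. We show that, in the absence of parabolics, much of the theory nevertheless follows from the convergence property and the Jordan curve theorem.

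Throughout, a convergence group is a discrete convergence group of orientation-preserving homeomorphisms of $S^2$, with limit set $\Lambda_G$ and ordinary set $\Omega_G$. It is \emph{without parabolics} if each element of infinite order has two fixed points. A \emph{component} of $G$ is a component of $\Omega_G$. A surjective map is \emph{monotone} if its fibers are connected. We prove the following.

\begin{mainthm}\label{thm:A}
Let $G$ be a finitely generated, torsion-free, non-elementary convergence group without parabolics, which preserves an open disk $D\subset\Omega_G$. Then exactly one of the following holds.
\begin{enumerate}
\item $G$ is free, and $\Lambda_G$ is a Cantor set equivariantly homeomorphic to $\partial G$.
\item $G$ is topologically conjugate to a cocompact Fuchsian group.
\item $G$ is a closed surface group and $\Omega_G=D$. There are a totally degenerate Kleinian group $K\cong G$ without parabolics and an equivariant monotone map $\pi:S^2\to\Chat$ of degree one, which maps $\Omega_G$ homeomorphically onto $\Omega_K$ and is injective over the conical limit points of $K$. The ending lamination of $K$ is determined by the action of $G$.
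\end{enumerate}
\end{mainthm}

In particular, a geometrically infinite action of this kind has a filling ending lamination and no component other than $D$, not even a wandering one. The first consequence is the Ahlfors finiteness theorem for topological function groups.

\begin{mainthm}\label{thm:B}
Let $G$ be a finitely generated torsion-free convergence group without parabolics. If $G$ has an invariant component, then $\Omega_G/G$ is compact.
\end{mainthm}

The second consequence needs no invariant component, and allows torsion and infinitely many generators. For Kleinian groups, compare Anderson and Maskit \cite{AM}.

\begin{mainthm}\label{thm:C}
Let $G$ be a non-elementary convergence group without parabolics. Assume that $\Lambda_G$ is connected and that $\Omega_G/G$ is compact and non-empty. Then either a finite index subgroup of $G$ is as in case \textup{(3)} of Theorem~\ref{thm:A}, or $\Lambda_G$ is locally connected and every component is a Jordan domain.

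In the second case, $\Lambda_G$ is a topological Schottky set in the sense of \cite{HPW} if and only if the stabilizers of distinct components have finite intersection, and it is then a Sierpi\'nski carpet.
\end{mainthm}

For the conjecture itself we obtain the following.

\begin{maincor}\label{cor:D}
Let $G$ be a finitely generated, torsion-free, non-elementary convergence group without parabolics, with a simply connected invariant component. The following are equivalent: \textup{(a)} $G$ is covered by a Kleinian group; \textup{(b)} $\Lambda_G$ is locally connected; \textup{(c)} $G$ is topologically conjugate to a Kleinian group. They all hold if $G$ has a second component.
\end{maincor}

\begin{remark}
The map $\pi$ goes in the direction opposite to the map $\phi$ of the conjecture. So we do not prove the Martin--Skora conjecture in case (3): we reduce it to the injectivity of $\pi$ over the non-conical points, which we leave open. Nor do we treat parabolics or doubly degenerate actions. The Kleinian theory is used only to identify the target of $\pi$ and in Corollary~\ref{cor:D}. Cannon's conjecture is not used.
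\end{remark}

Section~\ref{sec:branch} contains a counting estimate valid for all convergence groups with non-empty ordinary set. In Section~\ref{sec:tails} we use it to show that almost every geodesic of $D$ converges at both ends, and that a geometrically infinite action has geodesics whose two ends meet. In Section~\ref{sec:lam} we show that these form a lamination. Section~\ref{sec:gal} provides a combinatorial substitute for the area bound on pleated surfaces. Theorem~\ref{thm:A} and Corollary~\ref{cor:D} are proved in Section~\ref{sec:main}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:more}.

\section{Viewpoints and branching}\label{sec:branch}

Let $G$ be a convergence group. By definition, every sequence of distinct elements has a subsequence $(g_n)$ with an \emph{attracting} point $a$ and a \emph{repelling} point $b$, such that $g_n\to a$ uniformly on compact subsets of $S^2\setminus\{b\}$. We use the following standard facts freely \cite{GM,Tuk}. The group acts properly discontinuously on $\Omega_G$ and on the space of distinct triples. If $L\subset\Omega_G$ is compact, then $\diam gL\to0$ as $g$ leaves the finite subsets of $G$. An element $h$ of infinite order with two fixed points $h^\pm$ acts properly and cocompactly on $S^2\setminus\{h^\pm\}$, and $\langle h\rangle$ has finite index in the stabilizer of each of $h^+$ and $h^-$.

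Let $d$ be the spherical metric. We regard each $x\in G$ as a \emph{viewpoint}, with metric
$$d_x(z,w)=d(x^{-1}z,x^{-1}w).$$
Fix $z_0\in\Omega_G$ and write $\bar x=xz_0$. For a finite symmetric set $F\ni1$, we say that $x,y$ are \emph{$F$-apart} if $x^{-1}y\notin F$. The convergence property can be put in the form of Behrstock's inequality \cite{Beh}.

\begin{lemma}\label{lem:two}
For each $\eps>0$ there is a finite symmetric set $F(\eps)\ni 1$ such that, if $x,y$ are $F(\eps)$-apart, then every $z\in S^2$ satisfies $d_x(z,\bar y)\le\eps$ or $d_y(z,\bar x)\le\eps$.
\end{lemma}

\begin{proof}
We may assume $x=1$. If the claim fails, there are distinct $g_n$, with attracting point $a$ and repelling point $b$, and points $z_n$ with $d(z_n,g_nz_0)>\eps$ and $d(g_n^{-1}z_n,g_n^{-1}z_0)>\eps$. As $z_0\in\Omega_G$, we have $g_nz_0\to a$ and $g_n^{-1}z_0\to b$. So $g_n^{-1}z_n$ stays away from $b$, and $z_n\to a$. This is a contradiction.
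\end{proof}

Fix $\eps\le\pi/20$ and a point $r\in S^2$, called the \emph{root}. The \emph{shadow} of $x$ is
$$\Sh(x)=\{z: d_x(z,r)>2\eps\}.$$
We write $x\prec y$ if $x,y$ are $F(\eps)$-apart and $d_y(r,\bar x)\le\eps$.

\begin{lemma}\label{lem:order}
If $x\prec y$, then $\Sh(y)$ lies in the closed $d_x$-ball of radius $\eps$ about $\bar y$. If moreover some $z\in\Sh(y)$ has $d_x(z,r)>4\eps$, then $\Sh(y)\subsetneq\Sh(x)$. If $x,y$ are $F(\eps)$-apart and their shadows meet, then $x\prec y$ or $y\prec x$.
\end{lemma}

\begin{proof}
The sets $A=\{d_x(\cdot,\bar y)\le\eps\}$ and $A'=\{d_y(\cdot,\bar x)\le\eps\}$ cover $S^2$. If $x\prec y$, then $r\in A'$, so $\Sh(y)$ misses $A'$ and lies in $A$. Hence $\Sh(y)$ has $d_x$-diameter at most $2\eps$, which gives the second claim. For the last one, $r$ lies in $A'$ or in $A$.
\end{proof}

Let $C\subset S^2$ be finite and $M\ge1$ an integer. A viewpoint $x$ is \emph{$(\delta,M)$-branching} for $C$ if $C$ has three subsets, each with at least $M$ points, at pairwise $d_x$-distance at least $\delta$. The next estimate is an analogue of the lemma of Benjamini and Schramm on supported points \cite[Lemma 2.3]{BS}. It needs no doubling hypothesis.

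\begin{proposition}\label{prop:branch}
For each $\delta>0$ there is $B(\delta)$ such that, for all $C$ and $M$, at most $B(\delta)|C|/M$ viewpoints are $(\delta,M)$-branching for $C$.
\end{proposition}

\begin{proof}
Suppose first that $M=1$. Put $\eps=\delta/20$ and choose any root $r$. It suffices to show that a finite set $X$ of pairwise $F(\eps)$-apart branching viewpoints has at most $|C|$ elements; the count is then at most $|F(\eps)|\,|C|$.

For $x\in X$ choose $a_x,b_x\in C$ with $d_x(a_x,b_x)\ge\delta$, both at $d_x$-distance at least $10\eps$ from $r$. Join them by an edge $e_x$. This defines a multigraph with vertex set $C$.

\smallskip
\noindent\emph{Claim.} Let $P$ be a connected subgraph, and let $e_x$ be an edge of $P$ for which $|\Sh(x)\cap C|$ is maximal. Then $e_x$ separates $P$, and every vertex of $P$ is at $d_x$-distance at least $8\eps$ from $r$.
\smallskip

We induct on the number of edges. Let $P'$ be a component of $P\setminus e_x$ with at least one edge, and let $e_y$ be a maximal edge of $P'$. By induction, all vertices of $P'$ are at $d_y$-distance at least $8\eps$ from $r$. One of them is an endpoint of $e_x$, so the shadows of $x$ and $y$ meet. If $y\prec x$, then $\Sh(x)\subset\Sh(y)$, and $\Sh(x)$ has $d_y$-diameter at most $2\eps$, so it omits $a_y$ or $b_y$. This contradicts maximality. Hence $x\prec y$, and the vertex set of $P'$ has $d_x$-diameter at most $2\eps$. It therefore contains only one endpoint of $e_x$, and lies within $2\eps$ of it. The claim follows.

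So the graph has no cycle, and $|X|\le|C|$.

For general $M$, keep each point of $C$ independently with probability $1/M$. A $(\delta,M)$-branching viewpoint is $(\delta,1)$-branching for the random subset with probability at least $(1-e^{-1})^3>1/4$. Taking expectations proves the result with $B(\delta)=4|F(\delta/20)|$.
\end{proof}

\section{Tails of geodesics}\label{sec:tails}

From now until the end of the proof of Theorem~\ref{thm:A}, $G$ and $D$ are as in that theorem. The stabilizer of any point of $S^2$ is trivial or infinite cyclic. The orientable surface $D/G$ has finitely generated non-abelian fundamental group. So we may let $G$ act on $\HH$ as a convex cocompact Fuchsian group, and fix an equivariant homeomorphism
$$f:\HH\longrightarrow D.$$
Let $\cC\subset\HH$ be the convex hull of the Fuchsian limit set. Either $G$ is free, or $D/G$ is closed and $\cC=\HH$. Fix $o\in\cC$ and take $z_0=f(o)$. Choose $R_0$ such that every point of $\cC$ is at distance less than $R_0$ from $Go$. Hyperbolic distance is denoted by $\dist$, and length by $|\cdot|$.

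Let $\eta(R)$ be the supremum of $\diam f(\sigma)$ over segments $\sigma\subset\cC$ of length at most $1$ at distance at least $R$ from $o$. By cocompactness, $\eta(R)\to0$ as $R\to\infty$.

\begin{definition}
Let $\gamma\subset\cC$ be a geodesic segment. A viewpoint $x$ is \emph{$(\delta,R)$-bad} for $\gamma$ if some subsegment $\sigma\subset\gamma$ has $\dist(xo,\sigma)\ge R$ while $f(\sigma)$ has $d_x$-diameter at least $\delta$.
\end{definition}

If $f$ extends continuously to the boundary, there are no bad viewpoints for large $R$. Such extensions can fail to exist for convergence actions of hyperbolic groups \cite{BR}. However, bad viewpoints are always rare.

\begin{lemma}\label{lem:tail}
There are numbers $\kappa(\delta,R)\in[0,\infty]$, tending to $0$ as $R\to\infty$ for fixed $\delta$, such that a segment $\gamma\subset\cC$ with $|\gamma|\ge1$ has at most $\kappa(\delta,R)|\gamma|$ viewpoints that are $(\delta,R)$-bad.
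\end{lemma}

\begin{proof}
Divide $\gamma$ into pieces of length at most $1$ by at most $3|\gamma|$ points, and let $C$ be their image under $f$. Let $x$ be bad, with subsegment $\sigma=[p,q]$ and $d_x(f(p),f(q))\ge\delta$. Along the division points in $\sigma$, the function $d_x(f(p),f(\cdot))$ goes from at most $\eta(R)$ to at least $\delta-\eta(R)$, in steps of size at most $\eta(R)$. So it takes at least $\delta/(5\eta(R))-2$ values in each of the intervals $[0,\delta/5]$, $[2\delta/5,3\delta/5]$ and $[4\delta/5,\delta]$. Thus $x$ is $(\delta/5,M)$-branching for $C$, where $M\to\infty$ with $R$. Apply Proposition~\ref{prop:branch}.
\end{proof}

For a unit tangent vector $v$ of $\HH$, let $v(t)$ be the corresponding geodesic. Let $\cU$ be the set of $v$ with $v(\R)\subset\cC$. An \emph{invariant measure} is a probability measure on the compact space $\cU/G$ invariant under the geodesic flow. Sets of vectors that are $G$-invariant are identified with their images in the quotient.

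\begin{proposition}\label{prop:ae}
For every invariant measure $\nu$, the limits $f^\pm(v)=\lim_{t\to\pm\infty}f(v(t))$ exist for $\nu$-almost every $v$.
\end{proposition}

\begin{proof}
Let $E(\delta,R,R')$ be the set of $v$ for which there is $x$ with $\dist(xo,v(0))\le R_0$ such that $f(v[R+R_0,R'])$ has $d_x$-diameter at least $\delta$. Suppose the flow line of $v$ lies in this set at a time in $[0,N]$. The corresponding $x$ is then $(\delta,R)$-bad for $v[0,N+R']$, and each $x$ accounts for a set of times of measure at most $2R_0$. Integrating over $v$ and letting $N\to\infty$ gives $\nu(E(\delta,R,R'))\le2R_0\,\kappa(\delta,R)$. Let $R'\to\infty$, then $R\to\infty$, then $\delta\to0$. This shows that $f(v(t))$ is almost surely Cauchy as $t\to+\infty$. The other end is symmetric.
\end{proof}

\begin{definition}
A geodesic $\ell\subset\cC$ is \emph{pinched} if both ends of $f(\ell)$ converge to the same point $a(\ell)\in\Lambda_G$. An invariant measure is \emph{pinched} if almost every geodesic is.
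\end{definition}

For a segment $\gamma=[p,q]\subset\cC$, put
$$N_\delta(\gamma)=\#\{x\in G: d_x(f(p),f(q))\ge\delta\}.$$
Segments $\gamma_n\subset\cC$ \emph{converge} to $\nu$ if $|\gamma_n|\to\infty$ and the normalized length measures on their tangent vectors converge weakly to $\nu$ modulo $G$. Any sequence with $|\gamma_n|\to\infty$ has a convergent subsequence, and the limit is an invariant measure. Passing to such limits is the starting point of Bonahon's proof \cite{Bon}.

\begin{lemma}\label{lem:pinch}
Suppose that $\gamma_n$ converges to $\nu$. Then $\nu$ is pinched if and only if $N_\delta(\gamma_n)=o(|\gamma_n|)$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Assume the bound on $N_\delta$. Let $O(R)$ be the open set of $v$ such that $d_x(f(v(-R)),f(v(R)))>3\delta$ for some $x$ with $\dist(xo,v(0))<R_0$. Suppose $v\in O(R)$ is tangent to $\gamma_n$, at distance at least $R$ from its ends. Then $x$ is $(\delta,R-R_0)$-bad for $\gamma_n$, or is counted by $N_\delta(\gamma_n)$. Hence $\nu(O(R))\le2R_0\,\kappa(\delta,R-R_0)$. By Fatou's lemma, for almost every $v$ we have $d_x(f^-(v),f^+(v))\le3\delta$ whenever $\dist(xo,v(0))<R_0$. As $\delta$ is arbitrary, $\nu$ is pinched.

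Conversely, let $\nu$ be pinched, and fix $R$ and $R'\ge2R+1$. Let $Z(R')$ be the closed set of $v$ such that $d_x(f(v(-R')),f(v(R')))\ge\delta/2$ for some $x$ with $\dist(xo,v(0))\le R+1$. Then $\nu(Z(R'))\to0$ as $R'\to\infty$.

Let $x$ be counted by $N_\delta(\gamma_n)$ and not $(\delta/4,R)$-bad. Then $\gamma_n$ passes within $R$ of $xo$, so it spends at least unit time within $R+1$ of $xo$. Each tangent vector at these times lies in $Z(R')$ or is within $R'$ of an end of $\gamma_n$. If a ball of radius $R+1$ contains at most $m(R)$ points of $Go$, we obtain
$$\limsup_n N_\delta(\gamma_n)/|\gamma_n|\le\kappa(\delta/4,R)+m(R)\,\nu(Z(R')).$$
Let $R'\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:cocompact}
If no invariant measure is pinched, then $f|_{\cC}$ extends continuously to the ideal boundary of $\cC$, and maps it homeomorphically onto $\Lambda_G$.
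\end{proposition}

\begin{proof}
There are $\delta,c>0$ such that $N_\delta(\gamma)\ge c|\gamma|$ for all long enough segments $\gamma\subset\cC$. Otherwise we could find $\gamma_n$ with $|\gamma_n|\ge n$ and $N_{1/n}(\gamma_n)\le|\gamma_n|/n$, and Lemma~\ref{lem:pinch} would give a pinched measure. Choose $R$ with $\kappa(\delta/10,R)\le c/100$, put $\eps=\delta/20$, and let $N$ be large in terms of these constants.

Let $\gamma\subset\cC$ have length $10N$, and let $\gamma'$ be its middle segment of length $N$. Among the at least $cN$ viewpoints counted by $N_\delta(\gamma')$, some $x$ is not $(\delta/10,R)$-bad for $\gamma$ and has $xo$ at distance more than $3R$ from the ends of $\gamma'$. Then some $u\in\gamma'$ is within $R$ of $xo$. Let $T^-$ and $T^+$ be the images under $f$ of the two parts of $\gamma$ at distance at least $2R$ from $u$. For $d_x$, each has diameter less than $\delta/10$, and their distance is at least $4\delta/5$.

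Now let $v\in\cU$, and apply this to the segments $v[2Nj-5N,2Nj+5N]$ for $j\in\Z$. We get $x_j$, $u_j$ and $T_j^\pm$, with $N\le\dist(u_j,u_{j+1})\le3N$. For large $N$, the viewpoints $x_j$ and $x_{j+1}$ are $F(\eps)$-apart, and $\bar x_{j\pm1}$ is within $\eps$ of $T_j^\pm$ for $d_{x_j}$. Put
$$S_j=\{z:d_{x_j}(z,\bar x_{j-1})>\eps\}.$$
Then $T_j^+\subset S_j$. By Lemma~\ref{lem:two}, $S_{j+1}$ lies within $2\eps$ of $T_j^+$ for $d_{x_j}$, and so $S_{j+1}\subset S_j$. The sets $T_i^+$ with $i\ge j$ cover the image of the whole forward ray starting $2R$ after $u_j$. This image therefore lies within $2\eps$ of $T_j^+$. The same holds backwards. Hence
\begin{equation}\label{eq:halves}
\text{the images of the two rays are at $d_{x_j}$-distance at least }3\delta/5.
\end{equation}

Choose $R_1$ such that each point of $\cC$ is within $R_1$ of a ray $v[0,\infty)$ with $v\in\cU$ and $\dist(o,v(0))\le R_1$. For such $v$, we have $d_{x_j}(f(v(0)),z_0)\to0$ uniformly as $j\to\infty$. By \eqref{eq:halves} and Lemma~\ref{lem:two}, the $d$-diameter of $f(v[2Nj+N,\infty))$ tends to $0$ uniformly in $v$. Since $\eta(R)\to0$, it follows that $f|_\cC$ extends continuously. The boundary map is injective by \eqref{eq:halves}, and its image is the set $\Lambda_G$ of accumulation points of $Gz_0$.
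\end{proof}

\section{The ending lamination}\label{sec:lam}

Assume that there is a pinched measure. Passing to an ergodic component, we fix an ergodic pinched measure $\nu$. Let $\mu$ be the associated $G$-invariant measure on unoriented geodesics of $\HH$, and let $\lambda$ be its support.

\begin{lemma}\label{lem:jordan}
Let $\xi\neq\xi'$ be points of $\partial\HH$. Suppose that $p_n\to\xi$ and $p_n'\to\xi'$ in $\HH$, and that $f(p_n)$ and $f(p'_n)$ converge to the same point $s\in\Lambda_G$. Then the geodesic $(\xi,\xi')$ crosses no geodesic of $\lambda$.
\end{lemma}

\begin{proof}
If $\ell$ is pinched, then $J=f(\ell)\cup\{a(\ell)\}$ is a Jordan curve. The two half-planes bounded by $\ell$ have connected images disjoint from $J$. Together with $J$, these images cover a neighborhood of a point of $J$, so they lie on different sides of $J$. Consequently, if $\ell$ crosses $(\xi,\xi')$, then $s\in J$, and so $a(\ell)=s$.

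Suppose that $(\xi,\xi')$ crosses $\lambda$. Then $a(\ell)=s$ on a set of positive $\mu$-measure. So there is a bounded set $V\subset\cU$, whose image in $\cU/G$ has positive measure, on which $f^\pm=s$. By Poincar\'e recurrence, the flow line of some $v\in V$ meets translates $gV$ at arbitrarily large positive and negative times. Each such $g$ fixes $s$. The stabilizer of $s$ is therefore infinite cyclic, generated by some $h$, and $v(\R)$ is the axis of $h$. But the two ends of the image of this axis converge to the distinct points $h^\pm$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:lam}
The set $\lambda$ is the lift of a minimal measured geodesic lamination which is not a closed geodesic.
\end{corollary}

\begin{proof}
Pinched geodesics are dense in $\lambda$, and they do not cross $\lambda$ by Lemma~\ref{lem:jordan}. So no two geodesics of $\lambda$ cross. The support of an ergodic measured lamination is minimal, and a closed geodesic is not pinched.
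\end{proof}

Let $W$ be the compact surface with geodesic boundary, possibly empty, that this lamination fills. Let $\widetilde W\subset\cC$ be a lift, with stabilizer $G_W$. Every non-peripheral closed curve and every essential arc in $W$ has positive intersection number with $\mu$. Weighted simple closed curves are dense among the measured laminations of $W$ \cite{Thu}. So there are simple closed geodesics $c_n$ in the interior of $W$ such that the currents $c_n/|c_n|$ converge to $\mu$, and $|c_n|\to\infty$.

If $h\in G\setminus\{1\}$, then $f$ extends continuously, along any bounded neighborhood in $\cC$ of the axis of $h$, to the two fixed points of $h$ on $\partial\HH$. We still write $f$ for this extension. It is injective on the set of all such fixed points, because point stabilizers in $S^2$ are cyclic. For a geodesic $\ell=(p,q)$ joining two such points, the \emph{size} of $\ell$ is
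$$\|\ell\|=d(f(p),f(q)).$$

\begin{lemma}\label{lem:far}
Let $\ell$ join two fixed points of elements of $G$. Then $\diam f(g\ell)\to0$ as $\dist(o,g\ell)\to\infty$. In particular, a closed geodesic has only finitely many lifts of size at least a given $\delta>0$.
\end{lemma}

\begin{proof}
Let $A$ be the axis of a primitive element $h$. Suppose that the cosets $g_n\langle h\rangle$ are distinct and that $\diam f(g_nA)\ge\delta$. By connectedness, some point of $f(g_nA)$ is at distance more than $\delta/5$ from both points $g_nh^\pm$. Multiplying $g_n$ on the right by a power of $h$, we may write this point as $g_nw_n$, with $w_n$ in a fixed compact subset of $D$. Pass to a subsequence with attracting and repelling points. One of $h^\pm$ is not the repelling point, so its images and the points $g_nw_n$ have the same limit. This is a contradiction.

Next let $A^+\subset A$ be a ray towards the attracting fixed point, and let $\dist(o,g_nA^+)\to\infty$. After passing to a subsequence, either the cosets $g_n\langle h\rangle$ are distinct, or $g_n=gh^{m_n}$ with $m_n\to+\infty$. In both cases $\diam f(g_nA^+)\to0$. Finally, $\ell$ is at finite Hausdorff distance from a union of two rays contained in axes.
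\end{proof}

\begin{lemma}\label{lem:few}
For each $\delta>0$, the number $m_n$ of lifts of $c_n$ of size at least $\delta$ is $o(|c_n|)$.
\end{lemma}

\begin{proof}
Let $c\in G$ represent $c_n$. The lifts in question correspond to the cosets $\langle c\rangle x$ with $d_x(c^-,c^+)\ge\delta$. Let $\gamma_n$ consist of $j_n$ periods of the axis of $c$. For each such coset, all but boundedly many of $j_n$ consecutive viewpoints $c^ix$ are counted by $N_{\delta/2}(\gamma_n)$, with a bound independent of $j_n$. So $N_{\delta/2}(\gamma_n)\ge m_nj_n/2$ if $j_n$ is chosen large. Any limit of the $\gamma_n$ is an invariant measure with unoriented current $\mu$, and hence is pinched. Now apply Lemma~\ref{lem:pinch}.
\end{proof}

\section{Ladders and galleries}\label{sec:gal}

In a hyperbolic $3$-manifold, a pleated surface has bounded area, so it carries a short essential loop through each of its points. We prove a version of this that uses only the number of triangles.

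We first need a Gromov product based at $z_0$. It is a variant of Bowditch's count of nested annuli \cite{Bow}. Fix $\theta\in(0,\pi]$ and $0<\eps\le\theta/20$, and put $F=F(\eps)$ and $F_2=F\cdot F$. Take $z_0$ as the root.

A \emph{ladder} of length $t\ge1$ is a set $\{y_1,\dots,y_t\}$ such that $1,y_1,\dots,y_t$ are pairwise $F_2$-apart, and such that some $w\in S^2$ has $d_{y_i}(w,z_0)\ge\theta$ for all $i$. By Lemma~\ref{lem:order}, the shadows are strictly nested, and we number them so that $y_1\prec\dots\prec y_t$. The ladder \emph{carries} the points of $\Sh(y_t)$. Let $(p|p')$ be the supremum of the lengths of ladders carrying both $p$ and $p'$, or $0$ if there is none. The \emph{weight} of the pair is $\omega(p,p')=2^{-(p|p')/4}$.

\begin{lemma}\label{lem:ladder}
If $\sum_{i=1}^m\omega(p_{i-1},p_i)<1/2$, then $d(p_0,p_m)\le2\eps$.
\end{lemma}

\begin{proof}
We first show that $(p|p'')\ge\min\{(p|p'),(p'|p'')\}-2$. Let $(y_i)$ carry $p,p'$ and let $(y_i')$ carry $p',p''$, with lengths $t,t'\ge3$. Put $y'=y'_{t'-1}$. One of $y_{t-1},y_{t-2}$ is $F$-apart from $y'$; call it $y$. For both $d_y$ and $d_{y'}$, the point $p'$ is at distance at least $\theta-2\eps>4\eps$ from $z_0$. So one of the shadows $\Sh(y)$, $\Sh(y')$ contains the other. Truncating the corresponding ladder at the larger shadow gives a ladder that carries $p$ and $p''$.

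Thus $\omega(p,p'')\le\sqrt2\max\{\omega(p,p'),\omega(p',p'')\}$. It follows by induction on $m$ that $\omega(p_0,p_m)\le2S$, where $S$ is the sum of the weights. Indeed, cut the chain at a step such that the sums before and after it are each at most $S/2$, and apply the inequality twice.

So $\omega(p_0,p_m)<1$, and $p_0,p_m$ lie in the shadow of some $y\notin F$. Since $1\prec y$, this shadow has $d$-diameter at most $2\eps$.
\end{proof}

Let $c$ be an oriented simple closed geodesic in the interior of $W$, and orient $\partial W$. As in \cite{Thu}, extend $c\cup\partial W$ to a maximal lamination of $W$ by adding finitely many leaves that spiral onto these curves in the positive direction. Let $L$ be its lift to $\widetilde W$. The lifts of $c$ and of $\partial W$ are the \emph{closed leaves}. Every vertex of a complementary ideal triangle is the forward endpoint of a closed leaf. There are $2|\chi(W)|$ orbits of triangles.

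A \emph{gallery} is a sequence of distinct leaves of $L$, each separating its predecessor from its successor, in which every step is of one of two kinds. A \emph{triangle step} passes from one side of a triangle to another. A \emph{jump} passes from a leaf spiraling onto a closed leaf to that closed leaf, or conversely. In each step one endpoint is kept, and the other moves from some $p$ to some $p'$. The weight of the step is $\omega(f(p),f(p'))$. Modulo $G_W$, there are $k=12|\chi(W)|$ \emph{types} of triangle steps. Note that a gallery contains every lift of $c$ that separates two of its leaves.

\begin{proposition}\label{prop:gallery}
For each $\delta>0$ there are $\delta'>0$ and a finite set $F_2\subset G$, both independent of $c$ and $L$, with the following property. Let $\ell_0$ be a leaf of size at least $\delta$, and choose a side of $\ell_0$ in $\widetilde W$. Then there is a gallery starting at $\ell_0$ on that side, all of whose leaves have size at least $\delta'$, which either ends on another leaf lying in $\partial\widetilde W$, or crosses two triangles $\Delta$ and $h\Delta$ with $h\in F_2\cap G_W$ and $h\ne1$.
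\end{proposition}

\begin{proof}
Choose $T$ with $k\sum_{t\ge T}2^{-t/4}<1/4$. Put
$$N=kT,\qquad\delta'=2^{-N-2}\delta,\qquad\theta=\delta'/2,\qquad\eps=\frac{\delta'}{40(N+1)},$$
and let $F_2$ and $\omega$ be as above. Call a gallery from $\ell_0$ \emph{admissible} if
\begin{itemize}
\item all its leaves have size at least $\delta'$;
\item each triangle step leaves by a side of largest size among the two available;
\item its $i$-th jump has weight less than $2^{-i-2}$;
\item it does not cross two triangles related by a non-trivial element of $F_2\cap G_W$.
\end{itemize}

\noindent{\bf Step 1. The last leaf of an admissible gallery has size at least $3\delta'$.}
Consider the steps of one type. They are the translates by $g_1,\dots,g_m$ of a single step, from a leaf whose endpoints map to $q,p\in S^2$ to a leaf whose endpoints map to $q,p'$. The viewpoints $y_i=g_i^{-1}$ are pairwise $F_2$-apart by the last condition, and satisfy
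$$d_{y_i}(q,p)\ge\delta',\qquad d_{y_i}(q,p')\ge\delta'.$$
Apply Lemma~\ref{lem:order} with root $q$, and number the viewpoints so that $y_m\prec\dots\prec y_1$. For $j<i$ we have $d_{y_j}(q,\bar y_i)\le\eps$. So $p$ and $p'$ are at $d_{y_j}$-distance at least $\theta$ from $\bar y_i$. Translating by $g_i$, we find that the elements $g_iy_j$, for $j<i$, form a ladder that carries $g_ip$ and $g_ip'$. Hence the step with index $i$ has weight at most $2^{-(i-1)/4}$.

Call a triangle step \emph{exceptional} if its index is at most $T$. There are at most $N$ exceptional steps, and each at most halves the size. All the other steps, jumps included, have total weight less than $1/2$. By Lemma~\ref{lem:ladder}, along a run of consecutive non-exceptional steps the image of the left endpoint moves by at most $2\eps$, and so does that of the right endpoint. There are at most $N+1$ runs. The last size is thus at least $2^{-N}\delta-4\eps(N+1)\ge3\delta'$.

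\medskip
\noindent{\bf Step 2. Jumps of small weight.}
Let $A$ be a closed leaf of size at least $\delta'$, and let $g$ translate along it in the positive direction. As $j\to+\infty$ we have
$$d_{g^{-j}}(g^-,z_0)=d(g^-,g^jz_0)\longrightarrow\|A\|.$$
So suitable powers $g^{-j}$ form arbitrarily long ladders with $w=g^-$. Shadows are open, so each of these ladders carries a neighborhood of $g^-$. Now consider leaves that spiral onto $A$ and approach it from either side. The images of their endpoints are $g^+$ and points tending to $g^-$. Hence their sizes tend to $\|A\|$, and the weights of the jumps between them and $A$ tend to $0$.

\medskip
\noindent{\bf Step 3. Construction.}
Suppose that the conclusion fails. By Step 1, an admissible gallery whose last leaf is followed by a triangle can be extended by a triangle step, and the new size is at least $\delta'$. The extension is admissible, since otherwise it would satisfy the conclusion. If the last leaf is a lift of $c$, or is $\ell_0$ and closed, Steps 1 and 2 let us extend by a jump.

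An infinite run of triangle steps cannot leave every compact set, by Lemma~\ref{lem:far}. So it converges to a closed leaf, of size at least $3\delta'$. We then stop the run at a late leaf and jump to that closed leaf, using Step 2. This closed leaf is a lift of $c$, as the conclusion fails. Continuing in this way, we meet infinitely many lifts of $c$ of size at least $\delta'$. This contradicts Lemma~\ref{lem:far}.
\end{proof}

\section{Groups with an invariant disk}\label{sec:main}

We keep the notation of Section~\ref{sec:lam}. For each $n$, choose a lamination $L_n$ as above with $c=c_n$.

\begin{proposition}\label{prop:fills}
If there is a pinched measure, then $D/G$ is closed and $\lambda$ fills it. Moreover, for each $\delta>0$ and all large $n$, every leaf of $L_n$ has size less than $\delta$.
\end{proposition}

\begin{proof}
Fix $\delta$, and let $\delta'$ and $F_2$ be given by Proposition~\ref{prop:gallery}. By Lemma~\ref{lem:few}, a gallery in $L_n$ whose leaves have size at least $\delta'$ contains only $o(|c_n|)$ lifts of $c_n$. For large $n$ this has two consequences.
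\begin{itemize}
\item[(i)] Such a gallery does not cross triangles $\Delta$ and $h\Delta$ with $h\in F_2\cap G_W$ non-trivial and non-peripheral. Indeed, at least $i(h,c_n)$ lifts of $c_n$ separate these triangles, and $i(h,c_n)/|c_n|\to i(h,\mu)>0$.
\item[(ii)] Given two distinct lines $b,b'$ of $\partial\widetilde W$, such a gallery does not contain all the lifts of $c_n$ separating them. Indeed, these lines are separated by an open set of geodesics of positive $\mu$-measure, hence by a number of lifts at least proportional to $|c_n|$.
\end{itemize}
If $\partial W=\emptyset$, then (i) and Proposition~\ref{prop:gallery} show that $L_n$ has no leaf of size at least $\delta$. It remains to rule out a boundary.

Let $b$ be a line of $\partial\widetilde W$, and let $\beta$ generate its stabilizer. Since $\langle\beta\rangle$ acts properly and cocompactly on $S^2\setminus\{\beta^\pm\}$, there is a proper continuous function $\psi:S^2\setminus\{\beta^\pm\}\to\R$ with $\psi\circ\beta=\psi+1$. For instance, take $\psi=\sum_i i\,\varphi\circ\beta^{-i}$, where $\varphi\ge0$ has compact support and $\sum_i\varphi\circ\beta^{-i}=1$.

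The triangles of $L_n$ at the forward endpoint of $b$ form a fan. Their other vertices form a sequence $(p_j)$ with $p_{j+m}=\beta p_j$, for some $1\le m\le k$. So there is $j$ with
$$|\psi(f(p_j))-\psi(f(p_{j+1}))|\ge1/k,$$
and after translating by a power of $\beta$ we have $\psi(f(p_j))\in[0,1]$. By uniform continuity, the leaf $e=(p_j,p_{j+1})$ has size at least some $\delta>0$ independent of $n$.

Apply Proposition~\ref{prop:gallery} to $e$, on the side away from $b$. The gallery starts in the complementary region of the lifts of $c_n$ that is adjacent to $b$. There are two cases.

Suppose that the gallery ends on a boundary line $b'$. Then $b'\ne b$, and $b'$ lies in a finite set independent of $n$, by Lemma~\ref{lem:far}. This contradicts (ii).

Otherwise the gallery crosses $\Delta$ and $h\Delta$ with $h\in F_2$. By (i), $h$ stabilizes a boundary line $b'$, which again lies in a finite set independent of $n$. The half-planes cut off from $b$ by the leaves $\beta^ie$ are pairwise disjoint, so $h\notin\langle\beta\rangle$ and $b'\ne b$. In the tree dual to the lifts of $c_n$ in $\widetilde W$, the element $h$ fixes the vertex adjacent to $b'$ and fixes no edge. So the path from $\Delta$ to $h\Delta$ passes through that vertex. The gallery thus contains all lifts of $c_n$ separating $b$ from $b'$, contradicting (ii) again.
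\end{proof}

When $D/G$ is closed, we have $\partial D=\Lambda_G$.

\begin{proposition}\label{prop:dense}
If there is a pinched measure, then $D$ is dense in $S^2$.
\end{proposition}

\begin{proof}
Suppose that $z_1\notin\overline D$. Choose $z_2\in D$ that lies on no set $f(L_n)$. Let $\delta<1$ be less than the distance from $\{z_1,z_2\}$ to $\Lambda_G$. By Proposition~\ref{prop:fills}, we may fix $L=L_n$ all of whose leaves have size less than $\delta$.

For an oriented leaf $\ell$, close up $f(\ell)$ by the shortest spherical arc between its ends. Let $w(\ell)\in H_1(S^2\setminus\{z_1,z_2\})\cong\Z$ be the class of this loop. It has the following three properties.

First, the sum of $w$ over the sides of a triangle $\Delta$ is $\pm1$ if $z_2\in f(\Delta)$, and $0$ otherwise. Indeed, the three short arcs lie in a $\delta$-ball about a point of $\Lambda_G$, so they form a null-homologous loop. Also $f$ is continuous on the closed ideal triangle, omits $z_1$, and takes the value $z_2$ at most once, as a local homeomorphism.

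Second, $w(\ell)=w(A)$ if $\ell$ spirals onto a closed leaf $A$ and is close enough to it. To see this, let $g$ translate along $A$, let $\ell'$ be a leaf asymptotic to its forward endpoint, and join $\ell'$ to $A$ by a compact segment $\sigma$. As $j\to+\infty$, the images under $f$ of $g^{-j}\sigma$ and of the two rays behind it shrink to $g^-$. The spike in front of $g^{-j}\sigma$, between $g^{-j}\ell'$ and $A$, has an image that omits $z_1$ and, for large $j$, also $z_2$. So $w(g^{-j}\ell')=w(A)$ for large $j$. There are finitely many $\langle g\rangle$-orbits of such leaves $\ell'$.

Third, $w(\ell)=0$ if $\ell$ is far enough from $o$. By Lemma~\ref{lem:far}, the whole loop then lies in a $\delta$-ball about a point of $\Lambda_G$.

Now start at the triangle containing $f^{-1}(z_2)$, and leave it by a side with $w\ne0$. By the first property, we can leave each subsequent triangle by a new side with $w\neq0$. If these leaves converge to a closed leaf, the second property lets us continue on its other side. A compact set meets only finitely many closed leaves. So we find leaves with $w\ne0$ arbitrarily far from $o$, contradicting the third property.
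\end{proof}

We now quote the Kleinian results that we need. Let $\lambda$ be a minimal filling measured lamination of the closed surface $\HH/G$.

\begin{theorem}[\cite{Ohs,Mj1,Mj2}]\label{thm:mj}
There is a totally degenerate Kleinian group $K\cong G$ without parabolics whose ending lamination is $\lambda$. For any such group, an equivariant homeomorphism $\HH\to\Omega_K$ extends to a continuous surjection $f_K:\HH\cup\partial\HH\to\Chat$. Two distinct points have the same image if and only if they are the endpoints of a leaf of $\lambda$ or vertices of the same complementary ideal polygon.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The three cases are mutually exclusive. Suppose first that there is no pinched measure, and apply Proposition~\ref{prop:cocompact}. If $G$ is free, we are in case (1). Otherwise $\Lambda_G$ is a Jordan curve bounding $D$. A convergence group of the closed disk is conjugate to a Fuchsian group \cite[Theorem 4.4]{MT88}, so this applies to the action on each of the two closed disks bounded by $\Lambda_G$. Both Fuchsian groups are cocompact, as $G$ is a closed surface group. An isomorphism between cocompact Fuchsian groups is induced by a homeomorphism of the closed disk, with a unique boundary map. So the two conjugacies can be made to agree on $\Lambda_G$, and we are in case (2).

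Suppose now that there is a pinched measure. By Propositions~\ref{prop:fills} and~\ref{prop:dense}, $G$ is a closed surface group, $\lambda$ is filling, and $S^2=D\cup\Lambda_G$. Take $K$ and $f_K$ from Theorem~\ref{thm:mj}.

\medskip
\noindent{\bf The map $\pi$.}
Let $\Gamma$ be the closure of $\{(f(p),p):p\in\HH\}$ in $S^2\times(\HH\cup\partial\HH)$. It projects onto $S^2$. If $(s,\xi)$ and $(s,\xi')$ lie in $\Gamma$ with $\xi\ne\xi'$, then $s\in\Lambda_G$ and $\xi,\xi'\in\partial\HH$. By Lemma~\ref{lem:jordan}, the geodesic $(\xi,\xi')$ does not cross $\lambda$. It is therefore a leaf or a diagonal of a complementary polygon, and $f_K(\xi)=f_K(\xi')$.

Hence $\pi(s)=f_K(\xi)$ is well defined. It is equivariant, and it is continuous because its graph is compact. It maps $D$ homeomorphically onto $\Omega_K$ and maps $\Lambda_G$ to $\Lambda_K$. So it has degree $\pm1$, and we may replace $K$ by its complex conjugate to make the degree $1$.

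\medskip
\noindent{\bf The fibers of $\pi$.}
Suppose that $\pi^{-1}(z)$ is covered by two disjoint open sets $V_1,V_2$ that both meet it. Choose an open disk $B\ni z$ with $\pi^{-1}(B)\subset V_1\cup V_2$. Each restriction $V_i\cap\pi^{-1}(B)\to B$ is proper, and so has a degree $\delta_i$. Its domain meets the dense set $D$, and points of $\Omega_K$ have a single preimage. Computing at the image of a point of $D\cap V_1\cap\pi^{-1}(B)$ gives $\delta_2=0$. Computing at the image of a point of $D\cap V_2\cap\pi^{-1}(B)$ gives $\delta_2=1$. This contradiction shows that $\pi$ is monotone.

Let $z$ be conical for $K$. So there are $g_n\in G$ and $a\ne b$ such that $g_nz\to a$ and $g_nw\to b$ for all $w\ne z$. We may assume that, acting on $S^2$, the sequence $g_n$ has an attracting point $s^+$ and a repelling point $s^-$. Then $\pi(s^+)=\lim g_n\pi(z_0)=b$. If $s\ne s^-$, then $g_n\pi(s)\to b$, so $\pi(s)\ne z$. Hence $\pi^{-1}(z)=\{s^-\}$.

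\medskip
\noindent{\bf Uniqueness.}
Let $K'$ and $\pi'$ be any pair as in (3). The extension of $\pi'\circ f$ identifies the two ends of every pinched leaf of $\lambda$. By Theorem~\ref{thm:mj}, these leaves do not cross the ending lamination of $K'$. As both laminations are minimal and filling, they coincide.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The limit set is the boundary of the invariant component $D$, so it is connected. We are thus in case (2) or (3) of Theorem~\ref{thm:A}, and in case (2) if there is a second component. In case (2) all three statements hold. Consider case (3). Clearly (c) implies (a).

Assume (a), with covering group $K'$ and map $\phi$. Since $\phi$ is onto and equivariant, it maps $\Lambda_{K'}$ onto $\Lambda_G$. The limit set of a Kleinian closed surface group is a locally connected continuum \cite{Mj1}. So its continuous image $\Lambda_G$ is locally connected, which is (b).

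Assume (b). By the Carath\'eodory--Torhorst theorem, $\overline D$ is the image of a closed disk, and the action of $G$ lifts to a convergence action on that disk \cite[\S3]{HW}. The lifted action is Fuchsian by \cite[Theorem 4.4]{MT88}. Two equivariant homeomorphisms $\HH\to D$ differ by a homeomorphism of $\HH$ that extends by the identity to $\partial\HH$. It follows that $f$ extends continuously to $\HH\cup\partial\HH$.

Pinched leaves are dense in $\lambda$, so this extension identifies the ends of every leaf. By Theorem~\ref{thm:mj}, it has the form $\sigma\circ f_K$ with $\sigma:\Chat\to S^2$ continuous. Then $\sigma\circ\pi$ is the identity on $D$, and hence on $S^2$. So $\pi$ is a homeomorphism, which gives (c).
\end{proof}

\section{Function groups and locally connected limit sets}\label{sec:more}

\begin{lemma}\label{lem:compact}
In each case of Theorem~\ref{thm:A}, the quotient $\Omega_G/G$ is compact.
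\end{lemma}

\begin{proof}
Only case (1) needs an argument. Choose a basis of $G$. For each generator or inverse generator $s$, let $\Lambda_s\subset\Lambda_G$ correspond to the infinite reduced words starting with $s$. Choose neighborhoods $U_s\supset\Lambda_s$ with disjoint closures. We have $s^{-1}\Lambda_s=\Lambda_G\setminus\Lambda_{s^{-1}}$. So there is an open set $U$ with $\Lambda_G\subset U\subset\bigcup_sU_s$ such that $s^{-1}(U\cap U_s)$ misses $U_{s^{-1}}$ for every $s$.

Suppose that the orbit of $z$ lies in $U$. Define $g_0=1$ and $g_n=s_1\cdots s_n$ inductively by $g_n^{-1}z\in U_{s_{n+1}}$. Then $s_{n+1}\ne s_n^{-1}$, so these words are reduced. Pass to a subsequence along which $s_n=s$ and $s_{n+1}=t$ are constant, and $g_n$ has attracting and repelling points. The repelling point is $\lim g_n^{-1}z_0$, which lies in $\Lambda_{s^{-1}}$ by Proposition~\ref{prop:cocompact}. It is thus outside $\overline{U_t}$. So $z=g_n(g_n^{-1}z)$ equals the attracting point, and $z\in\Lambda_G$. Hence every orbit in $\Omega_G$ meets the compact set $S^2\setminus U$.
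\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Omega_0$ be an invariant component. As $G$ is finitely generated, there is a compact connected subsurface $\Sigma\subset\Omega_0/G$ whose preimage $P\subset\Omega_0$ is connected. Then $P\to\Sigma$ is a planar regular covering with torsion-free deck group. By Maskit's planarity theorem \cite{Mas65}, its defining subgroup is normally generated by finitely many disjoint simple closed curves in the interior of $\Sigma$.

The lifts of these curves are disjoint Jordan curves, whose diameters tend to $0$. They cut $P$ into pieces $P_v$, which fall into finitely many orbits. The stabilizer $Q_v$ of $P_v$ is finitely generated. Each of these curves $\gamma$ on the boundary of $P_v$ bounds a closed disk $D_\gamma\subset S^2$ on the side away from $P_v$. The union of $P_v$ and these disks is a simply connected surface, on which $Q_v$ acts properly discontinuously and cocompactly. This surface lies in $\Omega_{Q_v}$.

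If $Q_v$ is non-elementary, the interior of this surface is an invariant open disk, so $\Omega_{Q_v}/Q_v$ is compact by Lemma~\ref{lem:compact}. The same holds if $Q_v$ is elementary, since it is then trivial or generated by an element with two fixed points.

Let $R_v$ be the complement in $S^2$ of the interiors of the disks $D_\gamma$ adjacent to $P_v$. These disks are locally finite in $\Omega_{Q_v}$, and the $G$-orbit of an interior point of $P_v$ meets $R_v$ only in its $Q_v$-orbit. Therefore
$$R_v\cap\Omega_G=R_v\cap\Omega_{Q_v},$$
and this set is compact modulo $Q_v$. A point lying in no $R_v$ is contained in an infinite decreasing sequence of disks $D_\gamma$. Their boundaries shrink, so the disks do too, and the point lies in $\Lambda_G$. Hence $\Omega_G$ is the union of the sets $R_v\cap\Omega_G$, and $\Omega_G/G$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
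Since $\Lambda_G$ is connected, every component $D$ is a disk. There are finitely many orbits of components, and the stabilizer of $D$ acts cocompactly on it. So the stabilizer contains a closed orientable surface group $Q$ of finite index. This is not $\Z^2$, since $G$ has no parabolics. Apply Theorem~\ref{thm:A} to $Q$ and $D$. In case (3), $D$ is the only component, so $Q$ has finite index in $G$. We may therefore assume that every component is in case (2). Each is then a Jordan domain, and $Q$ acts cocompactly on the distinct triples of $\partial D$.

We claim that the components form a null sequence. Otherwise there are distinct components $g_nD$ with $\diam g_n\partial D$ bounded below. Choose a triple on each curve $g_n\partial D$, with pairwise distances bounded below. After multiplying $g_n$ on the right by an element of $Q$, we may assume that the preimages of these triples under $g_n$ lie in a fixed compact set of triples. This contradicts proper discontinuity on triples. A planar continuum whose complementary components are Jordan domains forming a null sequence is locally connected \cite[Theorem VI.4.4]{Why42}. So $\Lambda_G$ is locally connected.

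Suppose that the stabilizers of distinct components $D,D'$ have infinite intersection. This intersection contains an element of infinite order, whose two fixed points lie on $\partial D\cap\partial D'$. In a topological Schottky set, the closures of two complementary disks share at most one point. So $\Lambda_G$ is not one.

Conversely, suppose that $\xi\in\partial D\cap\partial D'$ with $D\neq D'$. The point $\xi$ is conical for $Q$, so there are distinct $q_n\in Q$ and $a\ne b$ with $q_n\xi\to a$ and $q_n\to b$ on $S^2\setminus\{\xi\}$. The diameters of the components $q_nD'$ are then bounded below. So infinitely many of them coincide, and the two stabilizers have infinite intersection.

If all these intersections are finite, the components therefore have pairwise disjoint closures. They form a null sequence and their union is dense, since $\Omega_G\neq\emptyset$. By Whyburn's characterization \cite{Why58}, $\Lambda_G$ is a Sierpi\'nski carpet, and in particular a topological Schottky set.
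\end{proof}

\end{document}
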